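\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}

\title{THE PRICE OF A BACKDOOR BAIL-IN: HOW MUCH DEBT DOES AN EFFICIENT FINANCIAL NETWORK NEED?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Donaldson, Piacentino, and Yu (2026) show that, away from a knife edge, ``exponential networks'' of sufficiently large dilutable debts save as many banks as a planner would. We determine how much debt any network of $N$ banks needs to do so. The answer turns on the ratio of a healthy bank's surplus to a shocked bank's shortfall. If it is an integer, a ring with debts linear in $N$ is efficient. If not, staying within $w\geq1$ liquidations of the planner takes debt $e^{\Theta(N/w)}$. Exact efficiency is then impossible in large systems for rational ratios, and takes debt $N^{\Theta(N)}$ for almost all others. For almost all ratios below one it takes $N^{(1+o(1))N}$, which exponential networks attain. Above one, a new class of networks needs far less debt than they do.
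\end{abstract}

\section{Introduction}

When liquidity is too scarce to rescue every bank, it should go in full to some banks and not at all to the rest. \citet[hereinafter DPY]{DPY} show that plain interbank debt can make this selection if it can be diluted. Their main result (Proposition~6) is that an exponential network, in which claims decay geometrically down a ranking of the banks, liquidates no more banks than a planner would.

That result has two qualifications. It excludes the knife edge at which the available liquidity is an exact multiple of a bank's shortfall. And it requires debts to be sufficiently large, with no bound on how large. Does some other network work on the knife edge? And are enormous gross positions a feature of one construction, or the price of efficiency itself?

We address both questions in DPY's model, allowing any network. Let $\rho$ be the number of shocked banks that one healthy bank's surplus can cover.

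Our first result strengthens DPY's construction. We arrange banks in chains of length $k=\lfloor\rho\rfloor+1$ and rank the chains instead of the banks. These ``chained exponential networks'' meet DPY's efficiency guarantees with explicit face values, and with about $N/k$ tiers instead of $N$ (Proposition~\ref{p:chain}).

Our second result is a converse. Unless $\rho$ is an integer, the least debt per bank that keeps liquidations within $w\geq1$ of the planner's in every state is $e^{\Theta(N/w)}$ (Proposition~\ref{p:tradeoff}). Thus the best network with polynomial debts loses on the order of $N/\log N$ banks needlessly in some state.

Our third set of results concerns exact efficiency. If $\rho$ is an integer, every state is on the knife edge, yet a ring is efficient. If $\rho$ is any other rational number, no large network is efficient, and for $\rho<1$ we find the exact number of banks at which efficiency becomes impossible (Proposition~\ref{p:exist}). For almost every $\rho$, the least debt is $N^{\Theta(N)}$, and for almost every $\rho<1$ it is $N^{(1+o(1))N}$ (Proposition~\ref{p:exact}). So, to first order in the exponent, DPY's networks are typically optimal when $\rho<1$, whereas chains divide their exponent by $k$ when $\rho>1$ (Corollary~\ref{c:compare}).

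The closest earlier results are DPY's own. Besides their Proposition~6, they show that an exponential network with base $1/2$ liquidates at most one bank too many (Proposition~7) and that fully connected networks fail on the knife edge (Lemma~10). They also show that a ring is optimal when only one bank is healthy (Proposition~3). The clearing model descends from \cite{EN} and from \cite{AOT}, who relate it to hitting times of Markov chains. Other work optimizes bailouts in a given network \citep{JP} or rewires given exposures \citep{DPT,AF}. We know of no earlier lower bound on how the debt needed for efficiency grows with the system.

Two of our tools are borrowed. With high debts, clearing payments follow the rule of the divisible sandpile of \cite{LP}, whose monotonicity we use throughout. And our description of payments by a stopped random walk is the local stopping rule of \cite{LW}.

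Section~\ref{s:model} sets out the model, Section~\ref{s:chain} builds the networks, and Sections~\ref{s:approx} and~\ref{s:exact} treat approximate and exact efficiency. Section~\ref{s:conc} concludes and lists what remains open. Proofs and a table of notation are in the Appendix.

\section{Model}\label{s:model}

The model is DPY's. There are $N\geq2$ banks, each with pledgeable assets $\theta y>0$. A shocked bank must pay $\ell>\theta y$ or be liquidated. A \emph{state} is the set $H$ of healthy, i.e.\ not shocked, banks. We choose units so that the shortfall $\ell-\theta y$ is one, and write
\[
\lambda:=\frac{\ell}{\ell-\theta y},\qquad \rho:=\lambda-1,\qquad k:=\lfloor\lambda\rfloor .
\]
So $k=1$ exactly when $\ell>2\theta y$.

Bank $i$ owes $F_{i\to j}\geq0$ to bank $j\neq i$, and $F_i:=\sum_jF_{i\to j}$ in total. Net positions are zero: $\sum_jF_{j\to i}=F_i$. Repayments are divided in the shares $P_{ij}:=F_{i\to j}/F_i$, with $P_{ij}:=0$ if $F_i=0$.

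\begin{definition}[Payment equilibrium]
A \emph{payment equilibrium} of the network $\F$ in state $H$ is a row vector $R$ such that, for all $i$,
\begin{equation}\label{e:eq}
R_i=\big[\min\{F_i,\ \lambda\one_H(i)-1+(RP)_i\}\big]^+ .
\end{equation}
Bank $i$ is \emph{liquidated} if $i\notin H$ and $(RP)_i<1$. Otherwise it \emph{survives}.
\end{definition}

\noindent In words, a bank meets its shock first, diluting its creditors, and repays them from what is left. Define its \emph{holding} as one plus its final net liquidity:
\[
x_i(H):=\lambda\one_H(i)+(RP)_i-R_i .
\]

\begin{lemma}[Conservation of liquidity]\label{l:cons}
There is a least equilibrium $R(H)$, and all equilibria have the same holdings. Holdings are non-negative and sum to $\lambda|H|$, and $i$ survives if and only if $x_i(H)\geq1$. Both $R(H)$ and $x(H)$ are nondecreasing in $H$.
\end{lemma}

\noindent So each healthy bank brings $\lambda$ units, and each bank needs one. Let $A(H)$ and $L(H)$ be the sets of surviving and liquidated banks. At most $\min\{N,\lfloor\lambda|H|\rfloor\}$ banks survive, which is the number DPY's planner attains (their Lemma~6).

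\begin{definition}[Efficiency and its price]
For an integer $w\geq0$, a network is \emph{$w$-efficient} if $|A(H)|\geq\min\{N,\lfloor\lambda|H|\rfloor\}-w$ in every state. It is \emph{constrained efficient} if this holds with $w=0$. We denote by $D_w(N)$ the infimum of debt per bank, $\sum_iF_i/N$, over $w$-efficient networks.
\end{definition}

Write $\{a\}$ for the fractional part of a number $a$. If $\lambda|H|\leq N$, then $w$-efficiency bounds the \emph{waste}:
\begin{equation}\label{e:waste}
\omega(H):=\sum_{i\in L(H)}x_i+\sum_{i\in A(H)}(x_i-1)=\lambda|H|-|A(H)|\ \leq\ w+\{\lambda|H|\}.
\end{equation}
The smallest slack the planner ever has is
\[
\gamma_N:=\min_{1\leq h<N/\lambda}\{\lambda h\},
\]
with $\gamma_N:=1$ if there is no such integer $h$. DPY's Proposition~6 covers all states at once when $\gamma_N>0$ and the base of the network is at most $\gamma_N/(1+\gamma_N)$.

We write $\|a\|$ for the distance from $a$ to the nearest integer, $\beta:=\|\lambda\|$, and $H\pm j$ for adding or removing bank $j$. All constants and asymptotics are for fixed $\lambda$, uniformly over networks.

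\section{Chained Exponential Networks}\label{s:chain}

A healthy bank can save $k-1$ others unaided. Its liquidity can therefore pass through that many banks without any being stranded, which suggests the following design.

\begin{definition}[Chained exponential networks]
Fix a \emph{tolerance} $\eta>0$. Split the banks into $n=\lceil N/k\rceil$ ordered chains of at most $k$ banks each, and give chain $a$ the weight
\[
\phi_a:=k\lambda\,(1+k/\eta)^{n-a}.
\]
Each bank in chain $a$ but the last owes $\phi_a$ to the next. The last owes $\phi_a\phi_b/\sum_c\phi_c$ to the first bank of chain $b$, for every $b$. Any debt of a bank to itself is dropped.
\end{definition}

\noindent In words, liquidity runs down each chain, is pooled, and is handed back to the chains in geometrically declining shares. For $k=1$ this is an exponential network with base $\eta/(1+\eta)$, at an explicit scale.

\begin{proposition}[Efficiency of chained exponential networks]\label{p:chain}
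In the chained exponential network, no bank owes more than $k\lambda(1+k/\eta)^{\lceil N/k\rceil-1}$. Whenever some bank is liquidated, $\lambda|H|<N$ and $\omega(H)<1+\eta$. In particular, the network is $w$-efficient if $\eta\leq w+\gamma_N$.
\end{proposition}

\noindent The cases $w=0$ and $w=1$ give the guarantees in DPY's Propositions~6 and~7. Larger $w$ trades liquidations for debt. We show next that no network trades them on much better terms.

\section{Approximate Efficiency}\label{s:approx}

To handle arbitrary networks, we follow a marginal unit of liquidity. By \emph{the walk} we mean the Markov chain with transition matrix $P$.

\begin{lemma}[Liquidity as a random walk]\label{l:walk}
Let $\mu,v,d\geq0$ satisfy $\mu+vP=v+d$, with $v_i=0$ if $F_i=0$. Start the walk with mass $\mu_i$ at each $i$, and stop it at each visit to $i$ with probability $d_i/(v_i+d_i)$, read as one if $v_i=0$. Then mass $d_i$ stops at $i$, and the departures from $i$ have total mass at most $v_i$.
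\end{lemma}

\noindent The lemma applies to states $H\subset H'$, with $\mu=\lambda\one_{H'\setminus H}$, $v=R(H')-R(H)$, and $d=x(H')-x(H)$. The stopped walk then departs only from banks in $A(H')$.

\begin{proposition}[Price of approximate efficiency]\label{p:tradeoff}
Suppose $\lambda$ is not an integer. There are $c,C>0$ such that, for all $N$ and $1\leq w\leq cN$,
\[
e^{cN/w}\leq D_w(N)\leq e^{CN/w}.
\]
\end{proposition}

\noindent Intuitively, each healthy bank has a fractional surplus that is wasted unless it is pooled with others. So the network must draw liquidity from everywhere toward the $O(w)$ banks that are next in line. It must keep doing so when those banks are already safe, because debts do not depend on the state. Liquidity bound for the back of the line is thus sent to the front again and again. The payments needed to get it through double every $O(w)$ places.

\section{Exact Efficiency}\label{s:exact}

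With $w=0$, the pooling must go through a single bank.

\begin{lemma}[Efficient networks have a hub]\label{l:hub}
Suppose $\lambda$ is not an integer. There are constants $h_0$ and $K$ such that, for large $N$, every constrained-efficient $\F$ has a state $H_0$ of size $h_0-1$ and a bank $o\notin H_0$ with the following properties.
\begin{itemize}
\item[(i)] Under $\alpha\F$, for any $\alpha\geq1$, $x_o(H_0)\leq1-\beta/2$, and $o$ survives in $H_0+j$ for every $j\notin H_0$.
\item[(ii)] From any bank, the walk visits on average at most $K$ distinct banks before reaching $o$.
\item[(iii)] $F_o\,p_j\geq\beta/2$ for every $j\notin H_0+o$, where $p_j$ is the probability that the walk from $o$ visits $j$ before returning.
\end{itemize}
\end{lemma}

\noindent We use the hub first to settle the knife edge.

\begin{proposition}[Existence of efficient networks]\label{p:exist}\leavevmode
\begin{itemize}
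\item[(i)] If $\lambda$ is an integer, the ring with face value $N\theta y$ is constrained efficient.
\item[(ii)] If $\lambda$ is irrational, a constrained-efficient network exists for every $N$.
\item[(iii)] If $\lambda=m/q$ in lowest terms with $q\geq2$, one exists for $N\leq m$, but none exists once $N$ is large enough. If also $\lambda<2$, one exists if and only if $N\leq m$.
\end{itemize}
\end{proposition}

\noindent Statement (ii) and existence for $N\leq m$ already follow from DPY. The rest concerns the case they exclude. A footnote to their Lemma~10 suggests that sparser networks cannot overcome the knife edge in every state. Statement (i) shows that they can, and statement (iii) shows that in large systems the integers are the only exception.

We now turn to the amount of debt. The \emph{irrationality exponent} of an irrational $\lambda$ is the supremum of the $\nu$ for which $|\lambda-a/q|<q^{-\nu}$ has infinitely many rational solutions $a/q$. It equals two for Lebesgue-almost every $\lambda$ \citep{Kh}.

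\begin{proposition}[Price of exact efficiency]\label{p:exact}
Suppose $\lambda$ is irrational, with irrationality exponent $\nu$. As $N\to\infty$:
\begin{itemize}
\item[(i)] $\log D_0(N)/N\to\infty$.
\item[(ii)] If $\nu<\infty$, then $D_0(N)=N^{\Theta(N)}$.
\item[(iii)] If $\nu=2$ and $\lambda<2$, then $D_0(N)=N^{(1+o(1))N}$.
\end{itemize}
\end{proposition}

\noindent So the last needless liquidation is by far the most expensive to remove. The reason is that some numbers of healthy banks leave the planner a slack of only about $1/N$. The network must then separate the last bank saved from the first bank lost almost perfectly. Changing which banks are healthy, but not how many, moves that boundary, so the separation has to be repeated all the way down the ranking.

\begin{corollary}[When exponential networks are optimal]\label{c:compare}
Suppose $\nu=2$. Every constrained-efficient exponential network with base at most $\gamma_N/(1+\gamma_N)$ has debt per bank at least $N^{(1-o(1))N}$. The chained network with $\eta=\gamma_N$ has at most $N^{(1+o(1))N/k}$. For $\lambda<2$ it is an exponential network, and its debt per bank is $D_0(N)^{1+o(1)}$.
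\end{corollary}

\textbf{Knife-edge example.} The exact threshold in Proposition~\ref{p:exist}(iii) does not extend to $\lambda>2$. Let $\lambda=5/2$ and $N=6$. Put three pairs of banks in a circle. In each pair, the first bank owes $3\alpha$ to the second. The second owes $2\alpha$ back and $\alpha$ to the first bank of the next pair. Take $\alpha$ large.

A healthy bank pays its partner at least one, so its pair survives. This is efficient when $|H|=1$. When $|H|=2$, five banks must survive. If the healthy banks are in different pairs, those pairs pass $5-4=1$ to the first bank of the third, saving it. If they are in the same pair, it passes $3$ to the next pair, which survives and passes on $1$. When $|H|\geq3$, all banks survive by DPY's Corollary~1, which says that a connected network with large enough debts liquidates no one if $\lambda|H|>N$. So the network is constrained efficient although $N>m$.

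\section{Conclusion}\label{s:conc}

Dilutable debt can do a planner's triage, but outside the integer case it takes gross positions at least exponential in the number of banks. No change of architecture avoids this. With debt per bank limited to $\bar F$, between a large constant and $e^{cN/2}$, Proposition~\ref{p:tradeoff} says that the best network has $\Theta(N/\log\bar F)$ needless liquidations in its worst state. The case for relying on dilution alone is therefore strongest among a few institutions.

Some questions remain. We do not identify the best constant in Proposition~\ref{p:tradeoff}, or the order of $\log D_0$ when $\nu=\infty$. For $\lambda>2$, we identify neither the best constant in Proposition~\ref{p:exact} nor the exact threshold in Proposition~\ref{p:exist}(iii). Finally, our lower bounds concern guarantees over all states. Less debt might suffice for a given distribution of shocks.

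\appendix
\counterwithin{lemma}{section}

\section{Proofs}

For increments $d$ and a set $Z$, we write $d(Z):=\sum_{i\in Z}d_i$. For $a\geq0$, let $\psi(a):=\min\{a,|1-a|\}$, so that $\sum_i\psi(x_i(H))\leq\omega(H)$. The constant $C$ may change from line to line.

\subsection{Proof of Lemma~\ref{l:cons} (Conservation of liquidity)}

The right side of \eqref{e:eq} is continuous, bounded, and nondecreasing in $R$ and $H$. Iterating it from zero gives a least equilibrium, nondecreasing in $H$. With $z_i:=\lambda\one_H(i)+(RP)_i$, any equilibrium has
\[
x_i=\min\{1,z_i\}+[z_i-1-F_i]^+ .
\]
This is non-negative, nondecreasing in $z_i$, and at least one exactly when $i$ survives. Payments cancel in the sum, so $\sum_ix_i=\lambda|H|$. The holdings in any equilibrium dominate those in the least one and have the same sum, so they coincide. \qed

\subsection{Proof of Proposition~\ref{p:chain} (Efficiency of chained exponential networks)}

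Equation~\eqref{e:eq} says that $0\leq R_i\leq F_i$, with $R_i=0$ if $x_i<1$ and $R_i=F_i$ if $x_i>1$. Dropping self-debts and the payments on them preserves holdings and these conditions. So we may keep self-debts in the proof. Then each bank in chain $b$ owes and is owed $\phi_b$. The first bank of chain $b$ receives $r\phi_b$, for some $r\in[0,1]$ common to all chains.

Suppose some bank is liquidated, and let $a$ be the first chain containing one. Each bank pays at least its receipts minus one, so $r\phi_a<k$. Hence, for every $b$,
\[
(1-r)\phi_b\geq(1-r)\phi_n>k\lambda-k=k\rho .
\]
A bank in chain $b$ has at most $r\phi_b+k\rho<\phi_b$ available for its creditors. So all holdings are at most one, and $\lambda|H|<N$.

A healthy bank pays at least $\rho\geq k-1$, which saves all banks after it in its chain. Thus the liquidated banks in a chain precede its healthy banks, and only the first of them can receive anything. In chain $b$, that bank holds less than one and at most $r\phi_b$. Therefore
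\[
\omega(H)<1+\sum_{b>a}r\phi_b\leq1+k\sum_{i\geq1}(1+k/\eta)^{-i}=1+\eta .
\]
If $\eta\leq w+\gamma_N$ and $H\neq\varnothing$, then $|A(H)|=\lambda|H|-\omega(H)>\lfloor\lambda|H|\rfloor-w-1$, as required. The state $H=\varnothing$ and states without liquidations are trivial. \qed

\subsection{Proof of Lemma~\ref{l:walk} (Liquidity as a random walk)}

Suppose the departures up to some date are at most $v$. Then the visits up to the next date are at most $\mu+vP=v+d$, so the departures are again at most $v$ and the stopped mass is at most $d$. By induction this holds at all dates. Since total departures are finite, all mass stops. Since $\sum_i\mu_i=\sum_id_i$, the stopped mass is exactly $d$. \qed

\subsection{Proof of Proposition~\ref{p:tradeoff} (Price of approximate efficiency)}

Proposition~\ref{p:chain} with $\eta=w$ gives $D_w(N)\leq k\lambda e^{N/w}$, and hence the upper bound. For the lower bound, fix a $w$-efficient network and set
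\[
W:=w+1,\qquad T:=\sum_iF_i,\qquad \kappa:=\frac{W}{W+T},\qquad \delta:=\frac{\beta}{32\lambda}.
\]
The \emph{killed walk} dies with probability $\kappa$ before each move, and with probability one at a bank without debts. Its expected lifetime, counting date zero, is at most $1/\kappa$.

We consider only states with $\lambda|H|\leq N$. Let $U(H):=\{i:x_i<\delta\}$ and $X(H):=\{i:\delta\leq x_i<1\}$. By \eqref{e:waste}, $|X(H)|\leq W/\delta$ and
\[
\Psi(H):=\sum_i\psi(x_i(H))+2\kappa\sum_iR_i(H)\ \in\ [0,3W].
\]
Call $H$ \emph{saturated} if $\Psi(H+j)<\Psi(H)+\beta/4$ for every $j\notin H$.

\begin{lemma}\label{l:sat}
Let $H$ be saturated and $j\notin H$. With probability at least $c_0:=\beta/(4\lambda)$, the killed walk from $j$ reaches $X(H)$ having visited at most $k$ distinct banks of $U(H)$.
\end{lemma}

\begin{proof}
Write $U$ and $X$ for $U(H)$ and $X(H)$. Let $v$ and $d$ be the increments in payments and holdings from $H$ to $H+j$. Consider the change in $\psi(x_i)$. It equals $d_i$ if $i\in A(H)$, and also if $i\in U$ and $d_i<1/4$. At most $4\lambda$ banks in $U$ have $d_i\geq1/4$, and for them it is at least $\|d_i\|-2\delta$. For $i\in X$ it is at least $-d_i$. Since $\sum_{i\notin X}\|d_i\|\geq\|\lambda-d(X)\|\geq\beta-d(X)$, saturation gives
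\[
\frac\beta4>\beta-2d(X)-8\lambda\delta+2\kappa\sum_iv_i,
\qquad\text{so}\qquad
d(X)-\kappa\sum_iv_i>\frac\beta4 .
\]
By Lemma~\ref{l:walk}, the stopped walk from $j$ ends in $X$ with probability $d(X)/\lambda$ and makes at most $\sum_iv_i/\lambda$ moves on average. So it gets there alive with probability at least $c_0$. On the way it visits only banks in $A(H+j)$. At most $k$ of these are in $U$, because each such bank has $d_i>1-\delta$, and $(k+1)(1-\delta)\geq\lambda$.
\end{proof}

\textbf{Nested states.} From any state, adding at most $12W/\beta$ healthy banks produces a saturated one. Obtain $H_1$ in this way from $\varnothing$, and $H_{s+1}$ from $H_s\cup X(H_s)$. Each stage adds at most $C_0W$ banks, where $C_0:=12/\beta+1/\delta$. Stop at $n:=\lfloor\delta N/(2\lambda C_0W)\rfloor$, which is large when $N/W$ is. Then $\lambda|H_n|\leq\delta N/2$, so all states used satisfy $\lambda|H|\leq N$, and $U(H_n)\neq\varnothing$.

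Write $U_s:=U(H_s)$ and $X_s:=X(H_s)$. The sets $U_s$ decrease, the sets $X_s$ are disjoint, and $X_r\subset U_s$ for $r>s$.

\textbf{Counting rounds.} Start the killed walk in $U_n$. For each $s$, cut its path into \emph{$s$-rounds}. The first begins at date zero. A new one begins on arrival at a bank that would be the $(k+1)$st distinct bank of $U_s$ in the current round. So each $s$-round begins in $U_s$ at a stopping time, and contains at most $k$ distinct banks of $U_s$. The expected number $M_s$ of $s$-rounds satisfies $1\leq M_s\leq1/\kappa$.

Let $J:=\lceil3k/c_0\rceil$ and $s+J\leq n$. By Lemma~\ref{l:sat} and the strong Markov property, each $(s+J)$-round visits each of $X_{s+1},\dots,X_{s+J}$ with probability at least $c_0$. It thus contains on average at least $c_0J$ distinct banks of $U_s$. Now cut the path at the starts of both kinds of round. This gives on average at most $M_s+M_{s+J}$ pieces, each with at most $k$ distinct banks of $U_s$. Hence
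\[
k(M_s+M_{s+J})\geq c_0J\,M_{s+J}\geq3kM_{s+J},
\]
that is, $M_s\geq2M_{s+J}$. It follows that $1+T/W=1/\kappa\geq2^{\lfloor(n-1)/J\rfloor}$. As $n$ is of order $N/W$, we get $T/N\geq e^{cN/w}$ whenever $1\leq w\leq cN$, for a small enough $c$. \qed

\subsection{Proof of Lemma~\ref{l:hub} (Efficient networks have a hub)}

We first record a version of DPY's observation that scaling up debts can only help.

\begin{lemma}\label{l:high}
Let $\F$ be constrained efficient and $\rho(N-1)\geq1$. Then $P$ is irreducible, and for $\alpha\geq1$ the network $\alpha\F$ has the same survivors as $\F$ in every state. For large $\alpha$ and all $H$ with $\lambda|H|\leq N$, its least equilibrium is the least solution of
\begin{equation}\label{e:high}
R=[\lambda\one_H-\one+RP]^+ ,
\end{equation}
and all its holdings are at most one.
\end{lemma}

\begin{proof}
With zero net positions, connected components are strongly connected. Suppose there are several. If $H$ is a component, no shocked bank is saved, so efficiency forces $\rho|H|<1$. But then no component can ever save a shocked bank, which contradicts efficiency with $N-1$ healthy banks.

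Raising $\alpha$ raises the right side of \eqref{e:eq}, and hence the least equilibrium. So no survivor is lost, and their number was already maximal.

By irreducibility, $u-uP=\lambda\one_H-(\lambda|H|/N)\one$ has a solution $u$. Adding a multiple of the stationary measure makes it non-negative. If $\lambda|H|\leq N$, then $u$ bounds the iteration of \eqref{e:high} from zero. For large $\alpha$, face values never bind along that iteration.
\end{proof}

\noindent We call $\alpha\F$, for such a large $\alpha$, the \emph{high-debt version} of $\F$.

\textbf{Statement (i).} Choose $h_0\geq1$ with $\gamma_0:=\{\lambda h_0\}<\beta/(k+1)$, and any $H_0$ of size $h_0-1$. Then $\omega(H_0)=1-\{\lambda\}+\gamma_0\leq1-\beta/2$, and making any one more bank healthy adds exactly $k+1$ survivors. Fix one such addition. It brings only $\lambda$ units, so the new survivors already held at least $k+1-\lambda\geq\beta$ in total. One of them, $o$, thus has $\gamma_0<x_o(H_0)<1$. Every state $H_0+j$ has waste $\gamma_0$, so $o$ survives in all of them. Under $\alpha\F$ the survivors are the same, and $x_o(H_0)\leq\omega(H_0)$.

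\textbf{Statement (ii).} Let $j\notin H_0$. By (i) and Lemma~\ref{l:walk}, with probability at least $\beta/(2\lambda)$ the walk from $j$ reaches $o$ without leaving $A(H_0+j)$. This set contains $H_0$ and has at most $\lambda h_0$ members. If the walk leaves it first, it is again outside $H_0$ and we repeat the trial. A walk that starts in $H_0$ begins its first trial on leaving $H_0$. So $K=2\lambda^2h_0/\beta$ works.

\textbf{Statement (iii).} Apply Lemma~\ref{l:walk} to $H_0$ and $H_0+j$ under $\F$ itself. Mass at least $\beta/2$ stops at $o$. Each such path includes a departure from $j$ after which it reaches $o$ before returning to $j$. Departures from $j$ have mass at most $F_j$. So $F_jp_j'\geq\beta/2$, where $p_j'$ is the probability that the walk from $j$ visits $o$ before returning.

In an irreducible chain with stationary law $\pi$, both $\pi_jp_j'$ and $\pi_op_j$ equal the reciprocal of the mean commute time between $j$ and $o$ \citep[Section~2.2]{AldF}. Zero net positions make $\pi_i$ proportional to $F_i$, so $F_op_j=F_jp_j'$. \qed

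\medskip
For later use, let $Z$ be a set with $o\notin Z$. Let $f_Z(i)$ be the probability that the walk from $i$ is in $Z$ at some date before it is first at $o$. Thus $f_Z=1$ on $Z$ and $f_Z(o)=0$. We write $f_z$ when $Z$ is the single bank $z$. By (ii), for $j\neq o$ the set
\begin{equation}\label{e:Bj}
B(j):=\{z\neq o: f_z(j)\geq1/(2\lambda)\}
\end{equation}
contains $j$ and has at most $2\lambda K$ members.

\subsection{Proof of Proposition~\ref{p:exist} (Existence of efficient networks)}

\textbf{Existence.} For (i), suppose some bank in the ring is liquidated, and so pays zero. Going round from it, the amount each bank has available for its creditor is an integer no greater than $(N-1)\rho$. So face values never bind, all holdings are zero or one, and $|A(H)|=\lambda|H|$. In (ii), and in (iii) for $N\leq m$, we have $\gamma_N>0$, and Proposition~\ref{p:chain} applies.

For the rest, let $\lambda=m/q$ with $q\geq2$, and let $N>m$. Suppose a constrained-efficient network exists, and take its high-debt version (Lemma~\ref{l:high} applies since $\rho q\geq1$). If $q$ divides $|H|$ and $\lambda|H|\leq N$, then waste is zero, so every holding is zero or one.

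\textbf{Non-existence for $\lambda<2$.} Take $|H|=q-1$ and $L:=L(H)$. There are $m-2$ survivors, so $|L|\geq3$. Waste is positive, so some $i\in L$ has $x_i(H)>0$. For each $j\in L$, exactly two banks of $L$ survive in $H+j$, and they include $i$ and $j$.

Say that $j\in L$ \emph{leads to} $z\in L-j$ if there is a path of debts from $j$ to $z$ with all intermediate banks in $A(H)$. Making $j$ healthy raises its payment by at least $\rho$, and banks in $A(H)$ pass on all extra receipts. So $z$ has a positive holding in $H+j$, and must survive. Hence each $j\neq i$ leads only to $i$, and $i$ leads to at most one bank. The walk from $i$ then reaches at most two banks of $L$, contradicting irreducibility.

\textbf{Non-existence for large $N$.} Each bank is healthy in some state of size $q$, in which all its creditors survive. So it has at most $m$ creditors. Put $g_0:=\lceil2\lambda K\rceil+q$ and fix an integer $n>g_0+2\lambda g_0+1$. For large $N$ there is a shortest directed path $o=i_0,i_1,\dots,i_{2n}$ from the hub. Let $j:=i_n$.

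Extend $B(j)$ to a state $G$ whose size is at most $g_0$ and divisible by $q$. Let $j'$ be the first bank on the path outside $G$, and $G':=G-j+j'$. At most $2\lambda g_0$ banks survive in $G$ or $G'$. So there is $r$ with $g_0<r<n$ such that all banks at distance $r$ from $o$ are liquidated in both states, and hence in $G-j$.

Let $Y$ be the set of banks at distance more than $r$ from $o$. In all three states, $Y$ receives nothing from outside. Since $P$ restricted to $Y$ has spectral radius below one, \eqref{e:high} determines the holdings in $Y$ from the healthy banks in $Y$ alone. These are the same in $G-j$ as in $G'$. So the increments $d$ from $G-j$ to $G$ are integers on $Y$.

The stopped walk for these increments cannot re-enter $Y$ after leaving it, and $o\notin Y$. So $d_z\leq\lambda f_z(j)<1$ for $z\in Y\setminus B(j)$, which forces $d_z=0$. Also $d_z=0$ on $B(j)-j$, as those banks are healthy in both states. Thus $v_z=(vP)_z$ on $Y-j$, while $v_j\geq\rho$. It follows that $v$ is positive at all of $i_n,\dots,i_{2n}$, so these banks survive in $G$. But $n+1>\lambda|G|$, a contradiction. \qed

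\subsection{Proof of Proposition~\ref{p:exact} (Price of exact efficiency)}

Fix a constrained-efficient network with $N$ large. By Lemma~\ref{l:hub}(iii), it is enough for the lower bounds to find a very small $p_j$. As $p_j$ depends only on $P$, we work with the high-debt version. We show first that the hub's payment grows exponentially with the number of healthy banks. We then use this to control which banks are saved, and finally test the network in states with very little slack.

Put $c_1:=\beta/2\leq\rho$. For $Z\not\ni o$, let $p(Z):=\sum_iP_{oi}f_Z(i)$ be the probability that the walk from $o$ visits $Z$ before returning.

\textbf{An auxiliary economy.} In the economy $(t,H)$, the hub pays a given amount $t\geq0$, and all other banks follow \eqref{e:high}. With $o$ removed, $P$ has spectral radius below one. So payments are unique and nondecreasing in $t$ and in the endowments $\lambda\one_H$. The same holds for any non-negative endowments. Write $x_i(t,H)$ for the holding of $i\neq o$, and $m(t,H):=\sum_{i\neq o}x_i(t,H)$. An actual state $H$ with $\lambda|H|\leq N$ is the economy $(t(H),H)$, where $t(H):=R_o(H)$.

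Let $t\leq t'$ and $H\subset H'$, and let $v$ and $d$ be the increments from $(t,H)$ to $(t',H')$ at banks other than $o$. Put $\mu:=(t'-t)P_{o\,\cdot}+\lambda\one_{H'\setminus H}$, $v_o:=0$, and $d_o:=\mu_o+(vP)_o$. Then $\mu+vP=v+d$, so Lemma~\ref{l:walk} applies, with the walk stopping at $o$. Away from $o$, the function $f_Z-Pf_Z$ is non-negative and vanishes off $Z$. Multiplying the balance equation by $f_Z$ therefore gives
\begin{equation}\label{e:key}
(t'-t)\,p(Z)+\lambda\sum_{i\in H'\setminus H}f_Z(i)\ \geq\ \sum_id_if_Z(i)\ \geq\ d(Z).
\end{equation}
The first inequality is an equality if the banks in $Z$ pay nothing in $(t',H')$. In particular, comparing with $(0,\varnothing)$,
\begin{equation}\label{e:liq}
t(H)\,p(Z)\leq\lambda|H|\leq N\qquad\text{for } Z\subset L(H)-o .
\end{equation}

\begin{lemma}\label{l:return}
If $H\supset H_0$, then $m(t,H+j)-m(t,H)\leq\lambda-c_1$ for all $t$ and $j$.
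\end{lemma}

\begin{proof}
We may assume $j\notin H+o$. The left side is $\lambda-(vP)_o$, where $v_o=0$ and
\[
v_i=\big[\lambda\one_{\{j\}}(i)+(vP)_i+x_i(t,H)-1\big]^+\qquad(i\neq o).
\]
The unique solution is nondecreasing in $x(t,H)$, so it suffices to treat $(0,H_0)$. There the hub receives at most $1-c_1$, by Lemma~\ref{l:hub}(i). In $(0,H_0+j)$ it receives at least one. Otherwise those payments would solve \eqref{e:high} with $o$ liquidated, against the same statement.
\end{proof}

Put $H_*:=H_0+o$. Call $H$ \emph{admissible} if $H\supset H_*$ and $\lambda|H|<N$. In that case $m(t(H),H)=\lambda|H|-1$ and $L(H)\neq\varnothing$.

\begin{lemma}\label{l:double}
There is a constant $J$ such that $t(H')\geq2t(H)$ for all admissible $H\subset H'$ with $|H'\setminus H|\geq J$.
\end{lemma}

\begin{proof}
For admissible $H\subset H'$, write $t,t'$ for the hub's payments, $L,L'$ for the liquidated sets, and $n:=|H'\setminus H|$. We have
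\begin{equation}\label{e:two}
(t'-t)\,p(L')\leq\lambda n\qquad\text{and}\qquad(t'-t)\,p(L)\geq c_1n .
\end{equation}
The first bound follows from the equality case of \eqref{e:key}. For the second, $m(t',H)-m(t,H)$ is at least $c_1n$ by Lemma~\ref{l:return}, and at most $(t'-t)p(L)$ by \eqref{e:key}.

Let $\xi$ be the first bank of $L$ that the walk from $o$ visits. In Lemma~\ref{l:walk}, no mass stops in $A(H)-o$, and none departs from $L'$. So $(t'-t)p(L)\Pr[\xi\in L']\leq d(L')<1$, whence $\Pr[\xi\in L']\leq1/(c_1n)$.

Let $a:=\lceil4K\rceil$. Take nested admissible states, each with $\lceil4a/c_1\rceil$ more healthy banks than the one before, with liquidated sets $L_0\supset\dots\supset L_a$. By the last bound, the walk from $o$ first enters these sets at $a+1$ distinct banks, except with probability $1/4$. By Lemma~\ref{l:hub}(ii) and Markov's inequality, it visits more than $a$ distinct banks between entering $L_0$ and next reaching $o$ with probability at most $1/4$. So the first excursion from $o$ that reaches $L_0$ also reaches $L_a$ with probability at most $1/2$. That probability is $p(L_a)/p(L_0)$. Thus $p(L(H))$ at least halves with every $J_0:=a\lceil4a/c_1\rceil$ healthy banks added.

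Now build $H$ from $H_*$ one bank at a time. Summing the first bound in \eqref{e:two}, with \eqref{e:liq} for $H_*$, gives the geometric bound $t\,p(L)\leq2\lambda h_0J_0$. The second bound in \eqref{e:two}, applied to the last bank added to $H'$, gives $t'\geq c_12^{\lfloor(n-1)/J_0\rfloor}/p(L)$. So $t'\geq2t$ once $n$ exceeds a constant.
\end{proof}

From here on, number the banks so that $o=1$ and $1=:p_1\geq p_2\geq\dots\geq p_N$. By the strong Markov property, $p_if_Z(i)\leq p(Z)$.

\begin{lemma}\label{l:window}
There is an integer $\Delta=\Theta(\log N)$ such that $p_{i+\Delta}\leq N^{-6}p_i$ for all $i\leq N-\Delta$.
\end{lemma}

\begin{proof}
Consider the admissible states of the form $H^j:=H_*\cup\{1,\dots,j\}$. Let $t_j:=t(H^j)$ and $n_j:=|\{i:t_jp_i\geq1/N\}|$. By Lemma~\ref{l:double}, there is $J'=O(\log N)$ with $t_j\geq N^8t_{j-J'}$ for $j>J'$.

For $Z:=\{i\neq o:i>n_j\}$ we have $t_jp(Z)\leq1$, and hence $f_Z(i)\leq N^{-7}$ for $i\leq n_{j-J'}$. Suppose the hub pays $t_j$ and only the first $\min\{j,n_{j-J'}\}$ banks are healthy. By \eqref{e:key}, $m$ is then at most $n_j+2$. Add $H_*$, and then the rest of $H^j$ using Lemma~\ref{l:return}. This gives
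\[
\lambda j-1\leq n_j+2+\lambda h_0+(\lambda-c_1)[j-n_{j-J'}]^+ .
\]
Since $\lambda-c_1\geq1$, it follows that $n_j\geq\min\{\lambda j,\ c_1j+n_{j-J'}\}-C$. Iterating $\lceil\lambda/c_1\rceil$ times yields $n_j\geq\lambda j-C\log N$. (This bound is trivial if $j$ is too small for the iteration.)

Given $i$, we can thus choose $j=i/\lambda+O(\log N)$ for which the bound gives $n_j\geq i$. If $\Delta$ is a large enough multiple of $\log N$, then $\lambda|H^{j+J'}|<i+\Delta\leq N$. So $H^j$ and $H^{j+J'}$ are admissible, and in the latter one of the first $i+\Delta$ banks is liquidated. By \eqref{e:liq}, $p_{i+\Delta}\leq N/t_{j+J'}\leq N^{-7}/t_j\leq N^{-6}p_i$.
\end{proof}

Consequently, if all banks in $Z$ have index at least $i+\Delta$, and $\lambda|H|\leq N$, then
\begin{equation}\label{e:negl}
f_Z(i)\leq N^{-5},\qquad\text{and}\qquad t(H)\,p(Z)\leq N^{-4}\ \text{ if } i\in L(H).
\end{equation}
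(If $i=o$ is liquidated, then $t(H)=0$.)

\textbf{Tight states.} Let $g:=\lfloor N/\log N\rfloor$. Let $a/q$ be the last continued-fraction convergent of $\lambda$ with $q\leq g$, and set $\gamma:=3/q$. As $N\to\infty$, $\gamma\to0$, and always $\gamma\geq1/N$. Call an integer $h$, or a state of that size, \emph{tight} if $\{\lambda h\}\leq\gamma$.

Any $g$ consecutive integers include a tight one. Indeed, $|\lambda-a/q|<q^{-2}$. So, modulo one, $q$ consecutive multiples of $\lambda$ lie within $1/q$ of the $q$ points of a grid with spacing $1/q$, one of which is in $[1/q,2/q)$.

Fix a tight $h_1\in[2\lambda K,\,2\lambda K+g]$. Put $i_1:=\lfloor\lambda h_1\rfloor+1$ and
\[
V':=\{i:i\geq i_1+\Delta\},\qquad V'':=\{i:i\geq i_1+2\Delta\}.
\]
Each of these sets omits only $O(g)$ banks.

\begin{lemma}\label{l:barrier}
For every bank $j$ there is a set $Q_j$ of at most $2\lambda^2K$ banks such that $f_{V''\setminus Q_j}(j)\leq C\gamma$. If $\lambda<2$, we can take $Q_j=\{j\}$.
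\end{lemma}

\begin{proof}
For $j\notin V'$, take $Q_j=\{j\}$ and use \eqref{e:negl}. For $j\in V'$, by \eqref{e:negl} again, it suffices to show that the walk from $j$ reaches $V'\setminus Q_j$ before leaving $V'$ with probability $O(\gamma)$.

Take any set $B$ of at most $2\lambda K$ banks. Extend it to a state $G$ of size $h_1$ using banks of index at most $h_1$. One of the first $i_1$ banks is liquidated in $G$. So by \eqref{e:key} and \eqref{e:negl}, the holdings on $V'$ in state $G$ exceed those in $(0,B)$ by at most $(1+\lambda)N^{-4}\leq\gamma$ in total. As $\omega(G)\leq\gamma$,
\begin{equation}\label{e:local}
\sum_{z\in V'}\psi\big(x_z(0,B)\big)\leq2\gamma .
\end{equation}

Suppose $\lambda<2$ and take $B=\{j\}$. For $z\in V'-j$, the holding is $\rho P_{jz}\leq\rho<1$, so its $\psi$-value is at least $(1-\rho)\rho P_{jz}$. Hence $\sum_{z\in V'}P_{jz}=O(\gamma)$, as required.

In general, take $B=B(j)$ from \eqref{e:Bj} and $Q_j:=\{z\neq o:x_z(0,B)=1\}$, which has at most $\lambda|B|$ members. Let $d$ be the increments from $(0,B-j)$ to $(0,B)$. They vanish on $B-j$. By \eqref{e:key}, they are below $1/2$ on $V'\setminus B$. Two numbers in $[0,1]$ that differ by at most $1/2$ differ by at most the sum of their $\psi$-values. So \eqref{e:local}, applied to $B$ and $B-j$, gives $d(V'-j)\leq4\gamma$.

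Now raise $j$'s endowment in two steps, from $0$ to $1$ and from $1$ to $\lambda$. The increments in the second step are at most $d$ and vanish at $j$. Its stopped walk, of mass $\rho$, therefore stops in $V'$ with probability at most $4\gamma/\rho$. But it cannot depart from a bank outside $Q_j$. So it stops in $V'$ on every path that reaches $V'\setminus Q_j$ before leaving $V'$.
\end{proof}

\begin{lemma}\label{l:gap}
There is a constant $K_0$, equal to zero if $\lambda<2$, with the following property. In every tight admissible state $G$ with $|G|\geq h_0+J$, all but at most $K_0$ banks $z\in L(G)\cap V''$ satisfy $t(G)\,p_z\leq C\gamma$.
\end{lemma}

\begin{proof}
Obtain $G^-$ from $G$ by removing $J$ banks outside $H_*$. Then $t(G^-)\leq t(G)/2$ by Lemma~\ref{l:double}, and $S:=A(G)\setminus A(G^-)$ has at most $\lambda J+1$ members. Let $Z:=(L(G)\cap V'')\setminus\bigcup_{j\in S}Q_j$. Away from $o$, the increments from $G^-$ to $G$ are supported on $S\cup L(G)$. By the equality case of \eqref{e:key} and Lemma~\ref{l:barrier},
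\[
\tfrac12\,t(G)\,p(Z)\leq d(L(G))+\sum_{j\in S}f_Z(j)\leq C\gamma .
\]
The union of the sets $Q_j$ has bounded size. If $\lambda<2$ it is $S$, which is disjoint from $L(G)$.
\end{proof}

\begin{lemma}\label{l:steep}
There are a constant $C_1$ and a set $E\supset H_0$ of $O(g)$ banks such that, for every $j\in[C_1g,\,N-C_1g]$, at most $k+K_0$ banks $z\geq j$ outside $E$ have $p_z>C\gamma\,p_j$.
\end{lemma}

\begin{proof}
Let $B^*$ consist of the last $b^*:=\lceil3\Delta+\lambda g\rceil+1$ banks outside $H_*$. Define
\[
E:=\{z\neq o:x_z(0,H_*\cup B^*)\geq1/2\},
\]
so that $|E|\leq2\lambda(h_0+b^*)=O(g)$. Given $j$, choose a tight $h$ with
\[
j+2\Delta\leq\lambda h\leq j+2\Delta+\lambda g .
\]
For large $C_1$ we have $h_0+J+b^*\leq h\leq j-\Delta$, $\lambda h<N$, and $j\in V''$, and all banks in $B^*$ come after $j$.

For $0\leq b\leq b^*$, let $G_b$ consist of $H_*$, the first $b$ banks of $B^*$, and enough of the lowest-numbered other banks to make $h$ in all. Consecutive states differ by one exchange. The padding banks have index at most $j-\Delta$. So by \eqref{e:key} and \eqref{e:negl}, for a given hub payment, they add at most $\lambda N^{-4}$ to the total holdings of banks $z\geq j$.

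First, $t(G_0)p_j\geq1/4$. Otherwise, by \eqref{e:key} and Lemma~\ref{l:window}, the banks from $j+\Delta$ on would hold at most $\lambda h_0+1$ in $G_0$. Total holdings would then be at most $j+\Delta+\lambda h_0<\lambda h$.

Second, $t(G_{b^*})p_j<1/4$. Indeed, $B^*$ survives in $G_{b^*}$, which leaves at most $\lambda h-b^*<j-\Delta$ other survivors. So one of the first $j-\Delta$ banks is liquidated, and \eqref{e:negl} applies.

Hence there is $b$ with $t(G_b)p_j\geq1/4>t(G_{b+1})p_j$. By \eqref{e:key}, each $z\geq j$ outside $E$ holds less than $\frac12+\frac14+\lambda N^{-4}<1$ in $G_{b+1}$, and is liquidated there. The state $G_b\cup G_{b+1}$ has at most $\lfloor\lambda(h+1)\rfloor=\lfloor\lambda h\rfloor+k$ survivors, since $\gamma<\beta$. That is at most $k$ more than $G_{b+1}$ has. So at most $k$ of those banks $z$ survive in $G_b$. By Lemma~\ref{l:gap}, all but $K_0$ of the rest have $p_z\leq C\gamma/t(G_b)\leq4C\gamma\,p_j$.
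\end{proof}

\textbf{Lower bounds.} Put $K_1:=k+K_0$, so that $K_1=1$ if $\lambda<2$. List the banks of $[C_1g,N-C_1g]\setminus E$ as $z_1<\dots<z_{N'}$, where $N'=N-O(g)$. By Lemma~\ref{l:steep}, $p_{z_{s+K_1}}\leq C\gamma\,p_{z_s}$ for every $s\leq N'-K_1$. Applying Lemma~\ref{l:hub}(iii) to $z_{N'}$ in the original network gives $F_o\geq c_1(C\gamma)^{-\lfloor(N'-1)/K_1\rfloor}$. Since $\gamma=3/q$ and $q\to\infty$,
\begin{equation}\label{e:final}
\log D_0(N)\geq(1-o(1))\,\frac{N\log q}{K_1}.
\end{equation}
This proves (i). Now suppose $\nu<\infty$. The next convergent has denominator $q'>g$, and $q^{-\nu-o(1)}\leq|\lambda-a/q|<1/(qq')$. So $q\geq N^{1/(\nu-1)-o(1)}$, and \eqref{e:final} gives the lower bounds in (ii) and (iii).

\textbf{Upper bounds.} If $\nu<\infty$, then $\gamma_N\geq N^{-(\nu-1)-o(1)}$. Proposition~\ref{p:chain} with $\eta=\gamma_N$ gives a constrained-efficient network whose debt per bank is at most
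\begin{equation}\label{e:upper}
N^{(\nu-1+o(1))N/k}.
\end{equation}
This completes (ii) and (iii). \qed

\subsection{Proof of Corollary~\ref{c:compare} (When exponential networks are optimal)}

In an exponential network with base $s$, all banks rank their creditors the same way, and each debt in that ranking is at most $s$ times the one before. So the claims of the lowest-ranked bank are at most $s^{N-2}\sum_iF_i$. For large $N$, efficiency requires that this bank survive when it alone is shocked, so its claims are at least one. Hence $\sum_iF_i\geq\gamma_N^{-(N-2)}$. There is a tight integer in $[1,g]$, so $\gamma_N\leq3/q\leq N^{-1+o(1)}$, which proves the first claim. The others follow from \eqref{e:upper} and Proposition~\ref{p:exact}(iii). \qed

\section{Notation}

\begin{center}
\begin{tabular}{rl}
\toprule
Symbol & Meaning\\
\midrule
$\lambda,\ \rho,\ k,\ \beta$ & $\ell/(\ell-\theta y)$, \ $\lambda-1$, \ $\lfloor\lambda\rfloor$, \ $\|\lambda\|$\\
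$H,\ A(H),\ L(H)$ & Healthy, surviving, and liquidated banks\\
$F_i,\ P$ & Total debt of bank $i$, matrix of pro rata shares\\
$R,\ x$ and $v,\ d$ & Payments and holdings, and their increments\\
$\omega(H),\ \gamma_N$ & Waste, the planner's smallest slack\\
$D_w(N)$ & Least debt per bank for $w$-efficiency\\
$o,\ t(H)$ & The hub and its payment\\
$p(Z),\ f_Z(i)$ & Probability of reaching $Z$ before the hub, from $o$ and from $i$\\
$\nu$ & Irrationality exponent of $\lambda$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
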